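# Ergodic full measures for countably many observables: beyond summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holanda proved that a level set of countably many Birkhoff averages carries a unique ergodic full measure under three hypotheses: bounded Lagrange multipliers, uniform summability of the observables, and uniqueness of equilibrium states for all the resulting potentials. We replace these by a necessary and sufficient condition. On mixing subshifts of finite type, we show that the first hypothesis alone suffices when the Lipschitz constants are o(1/j), and that this fails for O(1/j). We also treat observables that do not decay at all, including the pair correlations of a binary sequence.

## 1. Setting and previous results

Let T be a continuous map of a compact metric space X, with set of invariant probability measures 𝓜. We assume that the entropy h is finite and upper semicontinuous on 𝓜. Write P for the pressure and μf = ∫f dμ.

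Let Φ = (φ₁, φ₂, …) be a sequence of continuous functions. Put Φ(μ) = (μφ_j)_j and Rot(Φ) = Φ(𝓜). Fix α ∈ Rot(Φ), and let C_α be the set of points at which the Birkhoff averages of every φ_j converge to α_j. Define

- 𝓜_N(α) = {μ ∈ 𝓜 : μφ_j = α_j for j ≤ N} and 𝓜(α) = ⋂_N 𝓜_N(α);
- H_N and H, the maxima of h on these two sets, so that H_N ↓ H by compactness and upper semicontinuity;
- F = {μ ∈ 𝓜(α) : h(μ) = H}, a nonempty compact convex set;
- V, the space of finite linear combinations of the functions φ_j − α_j.

A measure μ ∈ 𝓜(α) is *full* if μ(C_α) = 1 and h(μ) = h_top(C_α). By Bowen [B1, Theorems 1 and 2], h_top(C_α) ≤ H, and h(μ) ≤ h_top(C_α) whenever μ(C_α) = 1. So a member of F is full exactly when it is carried by C_α.

Call α **regular** if F consists of a single ergodic measure. That measure is then the unique full measure.

Call α *attainable* if for each N some potential
$$\psi_N=\sum_{j\le N}q^{(N)}_j(\varphi_j-\alpha_j)$$
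has a unique equilibrium state ν_N, and ν_N ∈ 𝓜_N(α). In that case P(ψ_N) = h(ν_N) = H_N. Write α ∈ 𝒲(R) if all the coefficients can be taken in [−R, R], and put 𝒲 = ⋃_R 𝒲(R).

For finitely many Hölder observables on mixing hyperbolic systems, interior rotation vectors admit ergodic full measures [BSS]; see [Cl, GKLM, HT] for refinements. For countably many observables, h_top(C_α) = H under specification [PS], but a full measure need not exist [Ho, Theorem 6]. The best general existence result I know is the following.

**Theorem (Holanda [Ho, Theorem 2]).** *Suppose the system is saturated and has a dense set of potentials with unique equilibrium states. Assume:*

- *(A1) α ∈ 𝒲(R);*
- *(A2) the series Σ c_j(φ_j(x) − α_j) converges uniformly in x and in c ∈ [−R, R]^ℕ;*
- *(A3) each of these sums has a unique equilibrium state.*

*Then α has a unique full measure. It is ergodic, and it is the equilibrium state of one of these sums.*

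Holanda verifies (A2) and (A3) when the Lipschitz norms of the φ_j are summable [Ho, Proposition 9]. He asks whether other ℓ^p spaces can replace ℓ¹.

He also calls α *asymptotically deep* if its finite projections stay uniformly far from the boundaries of the finite-dimensional rotation sets. He shows that his theorem never applies to such vectors [Ho, Proposition 5], and reports finding no example of one.

## 2. Results

### An exact criterion

**Theorem A.** *We have H = inf_{ψ∈V} P(ψ), and for every f ∈ C(X),*
$$\Delta(f):=\inf_{t>0,\ \psi\in V}\frac{P(\psi+tf)+P(\psi-tf)-2H}{t}
=\max\Big\{\mu_1f-\mu_2f:\ \mu_i\in\mathcal M,\ \tfrac{\mu_1+\mu_2}{2}\in F\Big\}.$$
*Consequently:*

1. *α is regular if and only if Δ(f) = 0 for all f.*
2. *Every measure in F is full if and only if Δ(φ_j) = 0 for all j. In that case there is an ergodic full measure.*

This contains Holanda's theorem and needs neither of his extra assumptions on the system.

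### The sharp decay rate

Theorems B and C are the main results. Let X be the one-sided subshift defined by a primitive matrix on at least two symbols, and fix θ ∈ (0,1). Let var_n f be the largest oscillation of f on a cylinder of length n. Put
$$|f|=\sup_{n\ge0}\theta^{-n}\operatorname{var}_nf,\qquad \|f\|=\|f\|_\infty+|f|,\qquad \delta=\frac{h_{\rm top}}{\log(1/\theta)}.$$
Thus |f| is the Lipschitz constant of f.

Call α **Gibbs** if there is a Hölder function ψ_* with P(ψ_*) = H that is a uniform limit of functions cohomologous to elements of V. Such a function integrates to zero on 𝓜(α), so F consists of its Gibbs measure. Hence α is regular and h_top(C_α) = P(ψ_*).

**Theorem B.** *Suppose the φ_j are Lipschitz.*

*(a) There is κ = κ(X, θ) such that an attainable α is Gibbs whenever*
$$\sum_N \big(q^{(N)}_N\big)^2|\varphi_N|^2\,\exp\Big(\kappa\max_{j\le N}|\psi_j|\Big)<\infty .$$

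*(b) If |φ_j| = o(1/j), then every α ∈ 𝒲 is Gibbs. More generally, this holds if |φ_j| ≤ b_j for a nonincreasing sequence with Σ_{j≤N} b_j = o(log N).*

*(c) Let γ > (1+δ)/(2+δ). There is R₀ = R₀(X, θ, γ) > 0 such that, if |φ_j| ≤ j^{−γ} for all j, then every α ∈ 𝒲(R₀) is Gibbs.*

Part (a) contains the summable case. In (b) and (c), hypothesis (A2) can fail for every α, since it forces Σ|φ_j(x) − φ_j(y)| < ∞ for all x, y. For the binary shift with θ = 1/2, part (c) allows every γ > 2/3.

**Theorem C.** *On the full shift on four symbols with θ = 1/2, there are locally constant φ_j with ‖φ_j‖ ≤ 1/j such that 0 ∈ 𝒲 and h_top(C₀) = log 2, but μ(C₀) = 0 for every invariant μ. Moreover, 0 is interior to each finite-dimensional rotation set.*

So o cannot be replaced by O in Theorem B(b), and the restriction on R cannot be removed from (c). This also answers Holanda's ℓ^p question negatively for every p > 1. His own non-existence example lies outside 𝒲.

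### Observables that do not decay

Let μ be an invariant measure on a full shift, identified with its two-sided extension. Cut each bond of ℤ independently with probability t, and fill the resulting intervals with independent words distributed according to μ. Denote the law of this stationary sequence by μ^t.

**Theorem D.** *In each of the following cases, α is regular and its full measure has the K-property.*

*(a) X is a full shift, α ∈ 𝒲, and every μ ∈ F satisfies*
$$\liminf_{t\to0}\frac{\|\Phi(\mu^t)-\alpha\|_{\ell^1}}{t\log(1/t)}=0 .$$

*(b) X is the full shift on {±1} and φ_j(x) = x₀x_{n_j}, where 1 ≤ n₁ < n₂ < ⋯. The vector α lies in ρ·Rot(Φ) for some ρ ∈ (0,1), and α_j is the n_j-th Fourier coefficient of a real even C¹ function on the circle.*

The last condition holds, for example, if Σ n_j|α_j| < ∞. When n_j = 3^j, all the vectors in (b) are asymptotically deep (§6).

For prescribed pair correlations, Koralov [Ko] constructed Gibbs realizations at small density and small correlations. Caglioti, Kuna, Lebowitz and Speer [CKLS] showed that a Gibbs realization with summable potentials, if one exists, maximizes entropy. Part (b) assumes neither smallness nor the existence of a potential.

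I do not claim that the exponent in B(c) or the C¹ condition in D(b) is optimal.

## 3. Proof of Theorem A

Let Q be the set of pairs in 𝓜² whose midpoint lies in 𝓜(α), and put
$$J_t(\mu_1,\mu_2)=h(\mu_1)+h(\mu_2)+t(\mu_1f-\mu_2f).$$
By the variational principle,
$$P(\psi+tf)+P(\psi-tf)=\max_{\mathcal M^2}\,[J_t+\mu_1\psi+\mu_2\psi].$$
The bracket is affine and upper semicontinuous on the compact convex set 𝓜², and affine and continuous in ψ. Its infimum over V is J_t on Q and −∞ elsewhere. Sion's minimax theorem gives
$$\inf_{\psi\in V}[P(\psi+tf)+P(\psi-tf)]=\max_QJ_t .$$
Taking f = 0 gives H = inf_V P. Restricting to pairs with midpoint in F gives "≥" in the formula for Δ.

For "≤", take a maximizing pair for each t. Its total entropy lies between 2H − 2t‖f‖_∞ and 2H. The upper bound gives Δ(f) ≤ μ₁f − μ₂f for this pair. The lower bound and upper semicontinuity show that every limit of these pairs, as t → 0, has midpoint in F. This proves the formula.

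It follows that Δ ≡ 0 exactly when every member of F is ergodic. Since F is convex, this proves (1).

For (2), suppose μ = (μ₁+μ₂)/2 ∈ F is carried by C_α. Then so are μ₁ and μ₂. They therefore lie in 𝓜(α), and then in F. So if all members of F are full, then Δ(φ_j) = 0 for all j, and the extreme points of F are ergodic.

Conversely, suppose μ ∈ F is not carried by C_α. Then for some j, the Birkhoff limit g of φ_j − α_j has mean zero and is not almost surely zero. For small ε, the invariant measures (1 ± εg)μ show that Δ(φ_j) > 0. ∎

To recover Holanda's theorem, note that (A1) and (A2) make a subsequence of ψ_N converge uniformly to one of the sums ψ in (A2). Then P(ψ) = lim H_N = H. By (A3), P is Gateaux differentiable at ψ, so Δ ≡ 0. The unique member of F is the equilibrium state of ψ.

## 4. Proof of Theorem B

The key point is that imposing the N-th constraint costs an amount of entropy that is *quadratic* in |φ_N|. This compensates for the possible divergence of |ψ_N|.

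Fix m such that the m-th power of the transition matrix is positive. Constants C depend only on X and θ, and in part (c) also on γ.

### 4.1 Three estimates

Let ψ be Lipschitz. The Ruelle–Perron–Frobenius theorem [B2, Chapter 1] gives u, with var_n u ≤ C|ψ|θⁿ for n ≥ 1, such that
$$G=\psi+u-u\circ T-P(\psi)$$
is *normalized*. This means that the operator 𝓛f(x) = Σ_{Ty=x} e^{G(y)}f(y) satisfies 𝓛1 = 1. The equilibrium state ν of ψ satisfies ν(𝓛f) = νf.

We have ‖ψ − P(ψ)‖_∞ ≤ |ψ| + h_top. In the identity 𝓛^m1 = 1, keep just one preimage, chosen in a 1-cylinder where u attains its maximum. This gives var₀u ≤ C(1+|ψ|), and hence
$$\|G\|\le C(1+|\psi|).\tag{1}$$
Write S_n for Birkhoff sums. Every nonempty cylinder Z of length n satisfies
$$\nu(Z)=\nu(\mathcal L^{n+m}1_Z)\ge\exp(\min S_{n+m}G).\tag{2}$$
For μ ∈ 𝓜, define the relative entropy
$$D(\mu\|\nu)=P(\psi)-h(\mu)-\mu\psi=-h(\mu)-\mu G\ \ge 0.$$

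The first lemma is an effective uniqueness estimate of the kind proved in [Ka, RS]. We need the size of the constant, so we give a proof, using the cone argument of [B2].

**Lemma 1.** *For all μ ∈ 𝓜 and all Lipschitz f,*
$$(\mu f-\nu f)^2\le K\,|f|^2D(\mu\|\nu),\qquad K=e^{C(1+\|G\|)}.\tag{3}$$

*Proof.* Put L = 1+‖G‖, B = 2L/(1−θ) and ρ = (1+θ)/2. For w > 0 let [w] = sup_{n≥1} θ^{−n} var_n log w. Comparing preimages gives [𝓛w] ≤ θ(L+[w]).

Suppose [w] ≤ B. Then [𝓛^m w] ≤ ρB and 𝓛^m w ≥ e^{−mL−B} max w. Put
$$\eta=(1-\rho)e^{-mL-B},\qquad w'=\mathcal L^mw-\eta\max w .$$
Then w′ ≥ ρ𝓛^m w, so [w′] ≤ ρ^{−1}[𝓛^m w] ≤ B. Also max w′ ≤ (1−η) max w. By iteration, 𝓛^{km}w has oscillation at most (1−η)^k max w.

We may assume |f| = 1 and apply this to w = 1 + f − min f. It follows that U = Σ_{n≥0}(𝓛ⁿf − νf) satisfies
$$\|U\|_\infty\le 2m/\eta,\qquad f-\nu f=U-\mathcal LU .$$

Let p(a|x) be the conditional probability under μ that y₀ = a, given Ty = x. By the conditional entropy formula for h(μ),
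$$D(\mu\|\nu)=\int\sum_a p(a|x)\log\frac{p(a|x)}{e^{G(ax)}}\,d\mu(x).$$
The inequalities of Pinsker and Jensen now give
$$|\mu f-\nu f|=\Big|\int\sum_a\big(p(a|x)-e^{G(ax)}\big)U(ax)\,d\mu(x)\Big|\le\|U\|_\infty\sqrt{2D(\mu\|\nu)}.\qquad∎$$

Let G_N be the normalization of ψ_N, with ψ₀ = 0 and H₀ = h_top. Let K_N be any constant for which the inequality in (3) holds with ν = ν_N. Put d_N = |q_N^{(N)}|·|φ_N|.

The first identity below is Csiszár's Pythagorean identity [Cs] in this setting.

**Lemma 2.** *For M ≥ N we have D(ν_M‖ν_N) = H_N − H_M. Moreover,*
$$D(\nu_N\|\nu_{N-1})+D(\nu_{N-1}\|\nu_N)\le K_{N-1}d_N^2 .$$

*Proof.* The identity holds because ν_Mψ_N = 0. Let S be the sum on the left. Since ν_{N−1} satisfies the first N−1 constraints,
$$S=-\nu_{N-1}\psi_N=q_N^{(N)}(\nu_N\varphi_N-\nu_{N-1}\varphi_N).$$
By (3), S ≤ d_N(K_{N−1}S)^{1/2}. ∎

Next we pass from relative entropy to the uniform norm. A related step appears in the study of growing exponential families [BS].

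**Lemma 3.** *Let G, G′ be normalized Lipschitz potentials with equilibrium states ν, ν′. Suppose every nonempty n-cylinder has ν-measure at least ω, and 3D(ν‖ν′) < ω. Then*
$$\|G-G'\|_\infty\le\theta^n|G-G'|+\sqrt{3D(\nu\|\nu')/\omega}.$$

*Proof.* Put v = G′ − G. Normalization gives 𝓛e^v = 1, so ν(e^v) = 1. Therefore
$$D(\nu\|\nu')=-\nu v=\int(e^v-1-v)\,d\nu\ge\frac13\int\min(1,v^2)\,d\nu .$$
So each n-cylinder contains a point where v² ≤ 3D(ν‖ν′)/ω. On that cylinder v varies by at most θⁿ|G − G′|. ∎

### 4.2 Proof of (a) and (b)

If H_N = H for some N, take ψ_* = ψ_N. Otherwise the numbers s_N = −log(H_{N−1} − H) are finite, nondecreasing, and tend to infinity.

Put L_N = max_{j≤N}|ψ_j|. Let ε ∈ (0,1) be a small constant, to be chosen in terms of X and θ. By (1) and Lemmas 1 and 2, if κ > C then for large N,
$$H_{N-1}-H\le e^C\sum_{j\ge N}d_j^2e^{CL_j}\le e^{-(\kappa-C)L_N}.$$
The last step uses that the tail of Σ d_j²e^{κL_j} tends to zero. Thus L_N ≤ s_N/(κ−C). Taking κ large in terms of ε, we get from (1) that for large N,
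$$\max_{j\le N}\|G_j\|\le\varepsilon s_N/2 .$$

For large k, let N_k be the largest N with s_N < 2^{k+1}. Put Γ_k = G_{N_k} and r_k = 2^{−k}‖Γ_k‖_∞. Then
$$\|\Gamma_k\|\le\varepsilon2^k,\qquad 2^{-k}h_{\rm top}\le r_k\le\varepsilon,\qquad D(\nu_{N_k}\|\nu_{N_{k-1}})\le e^{-2^k}.$$
The lower bound on r_k follows from P(Γ_k) = 0. The last bound follows from Lemma 2 and the maximality of N_{k−1}.

Apply Lemma 3 with n = ⌊1/(2r_k)⌋ − m, which is positive if ε is small. By (2) we may take ω = exp(−2^{k−1}). This yields
$$e_k:=\|\Gamma_k-\Gamma_{k-1}\|_\infty\le 2^{k+1}\theta^{\,1/(2r_k)-m-1}+2e^{-2^{k-2}}.\tag{4}$$
We have θ^{1/(2r)} ≤ Cr² for all r > 0, and r_k ≥ 2^{−k}h_top. So (4) gives e_k ≤ C₁2^k r_k², with C₁ independent of ε. Choose ε ≤ 1/(4C₁). Then
$$r_k\le\tfrac12r_{k-1}+C_1r_k^2\le\tfrac12r_{k-1}+\tfrac14r_k .$$
Hence r_k = O((2/3)^k) and e_k = O((8/9)^k). So Γ_k converges uniformly to some G.

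In particular r_k = O(2^{−k}). Substituting this into (4) gives ‖G − Γ_k‖_∞ = O(exp(−c2^k)) for some c > 0. Therefore
$$\operatorname{var}_nG\le2^k\theta^n+O(e^{-c2^k}).$$
Choosing n ≤ 2^k < 2n shows that G is Hölder.

Finally, P(G) = 0 and G_N + H_N is cohomologous to ψ_N. So ψ_* = G + H proves (a).

For (b), let α ∈ 𝒲(R) and B_N = Σ_{j≤N} b_j. Then L_N ≤ RB_N = o(log N) and d_N ≤ RB_N/N. So the terms of the series in (a) are at most N^{−2+o(1)}. If |φ_j| = o(1/j), take b_j = sup_{i≥j}|φ_i|. ∎

### 4.3 Proof of (c)

We may assume γ < 1 and α ∈ 𝒲(R) with R < 1. By (1), |G_j| ≤ C max(1,j)^{1−γ}. Choose β > 0 so small that, with
$$\delta'=\frac{h_{\rm top}+\beta}{\log(1/\theta)},\qquad\tau=\frac1{2+\delta'},$$
the number ζ = γ + τ − 1 is positive. Put η = β(1−2^{−ζ})/2. We show by induction that, for R small,
$$\|G_N-G_{\lfloor N/2\rfloor}\|_\infty\le\eta N^{-\zeta}\qquad(N\ge1).\tag{5}$$

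Assume (5) for all indices below N.

*Step 1: the constants K_j are bounded for j < N.* Repeated halving of j gives ‖G_j − G₀‖_∞ ≤ β/2. Given J ≥ 1, stop halving at the first index below J. This gives
$$\operatorname{var}_nG_j\le C(J^{1-\gamma}\theta^n+J^{-\zeta}).$$
With J = θ^{−n/τ} we get var_n G_j ≤ Cθ₁ⁿ, where θ₁ = θ^{ζ/τ} ∈ (θ,1).

Apply Lemma 1 with θ₁ in place of θ. The θ₁-seminorm is at most |·|. So we may take K_j = K for all j < N, with K independent of N and R.

*Step 2: an interpolation bound.* Suppose i, j ≤ N satisfy
$$\|G_i-G_0\|_\infty\le\beta,\qquad D(\nu_i\|\nu_j)\le4KR^2N^{1-2\gamma}.\tag{6}$$
Since G₀ is cohomologous to −h_top, (2) shows that n-cylinders have ν_i-measure at least cθ^{nδ′}, for a constant c > 0.

Choose n with θⁿ ≤ (R²/N)^τ < θ^{n−1}. Since τδ′ = 1 − 2τ, both terms in Lemma 3 are at most CR^{2τ}N^{−ζ}. So for R ≤ R₀, with R₀ independent of N, that lemma applies and gives ‖G_i − G_j‖_∞ ≤ ηN^{−ζ}.

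*Step 3: the induction step.* By Lemma 2, (6) holds for (i,j) = (N−1,N). Hence ‖G_N − G₀‖_∞ ≤ β/2 + η ≤ β. Lemma 2 also gives
$$D(\nu_N\|\nu_{\lfloor N/2\rfloor})\le KR^2\sum_{N/2<j\le N}j^{-2\gamma}\le4KR^2N^{1-2\gamma}.$$
So (6) holds for (i,j) = (N,⌊N/2⌋), which proves (5).

By (5), the sequence G_{2^k} converges uniformly. By Step 1, its limit G is Hölder. Take ψ_* = G + H. ∎

## 5. Proof of Theorem C

Write points as pairs (x,y) of ±1 sequences, and let g be the indicator of {x₀ ≠ x₁}. We construct constraints that force x to freeze, at an inverse temperature that grows only logarithmically in N.

Let A_j be the set of positions of the ones in the binary expansion of 2j−1, and put u_j = Π_{i∈A_j} y_i. The sets A_j are distinct and contain 0, and ‖u_j‖ ≤ 5j. Under the uniform Bernoulli measure, the functions u_j∘T^k (j ≥ 1, k ≥ 0) are orthonormal and have mean zero.

**Step 1: prescribing small averages of the u_j.** We use three standard facts [PP, Chapter 4; GKLM]. The pressure is analytic on the space of Lipschitz functions. Its first derivative is integration against the equilibrium state. Its second derivative is the asymptotic covariance.

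On the y-shift, therefore, P′(0)u_j = 0 and P″(0)(u_i,u_j) is the identity matrix.

For λ ∈ ℝ^N, put w_λ = Σ λ_j u_j, so that ‖w_λ‖ ≤ 5N²‖λ‖_∞. Let π_λ be the equilibrium state of w_λ, and put B(λ) = (π_λu_j)_{j≤N}.

The map P″ is Lipschitz near 0. So for large N and ‖λ‖_∞ ≤ 2N^{−7}, each entry of B′(λ) − I is O(N⁴‖λ‖_∞) = O(N^{−3}). The operator norm of B′(λ) − I on ℓ^∞ is thus O(N^{−2}).

For ‖z‖_∞ ≤ N^{−7}, apply the contraction principle on this ball to λ ↦ λ − B(λ) + z. It gives λ(z), continuous in z, with
$$B(\lambda(z))=z,\qquad\|\lambda(z)-z\|_\infty=O(N^{-2})\|z\|_\infty .$$

**Step 2: the potentials.** Take z_j = pj⁷ with 0 < p ≤ N^{−14}, and put E_N = Σ_{j≤N} j^{14}. Then
$$\sum_{j\le N}j^7\lambda_j=pE_N\big(1+O(N^{-2})\big).$$
At p = N^{−14} this has order N and exceeds log((1−p)/p). As p → 0 it tends to zero, while the logarithm tends to infinity. So for some p = p_N,
$$s_N:=\log\frac{1-p_N}{p_N}=\sum_{j\le N}j^7\lambda_j .$$
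We have s_N → ∞ and
$$\log s_N+\log(1+e^{s_N})=\log E_N+O(N^{-2}).$$
The left side has derivative at least 1/2 in s_N, and log E_N − log E_{N−1} = O(1/N). Hence s_N − s_{N−1} = O(1/N).

With this choice of λ, define
$$\chi_N=w_\lambda-s_Ng=\sum_{j\le N}\lambda_j(u_j-j^7g).$$
Since ‖w_λ‖ = O(N^{−5}), we have ‖χ_N − χ_{N−1}‖ = O(1/N).

The equilibrium state of χ_N is the product of π_λ with the symmetric Markov chain in x that changes sign with probability p_N. It gives integral zero to x₀ and to u_j − j⁷g for j ≤ N. It therefore gives integral zero to every χ_M with M ≤ N.

**Step 3: the observable.** Fix a large N₀ and set
$$\varphi_1=x_0,\qquad\varphi_2=\chi_{N_0+2},\qquad\varphi_j=\chi_{N_0+j}-\chi_{N_0+j-1}\quad(j\ge3).$$
Then ‖φ_j‖ = O(1/j). The potentials ψ₁ = 0 and ψ_N = φ₂ + ⋯ + φ_N = χ_{N₀+N} show that 0 ∈ 𝒲(1).

Let μ ∈ 𝓜(0). Then μχ_N = 0 for all large N. Since χ_N/s_N → −g uniformly, μg = 0. So x is almost surely a constant sequence. As μφ₁ = 0, each sign has probability 1/2.

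Thus 𝓜(0) contains no ergodic measure. By Birkhoff's theorem and the ergodic decomposition, C₀ is null for every invariant measure.

The same description gives H ≤ log 2. Equality is attained by taking y uniform and independent of the sign of x. So h_top(C₀) = log 2 by [PS].

The coefficient of u_N in χ_N is p_N N⁷(1+O(N^{−2})), which is nonzero. So any nontrivial finite combination of the φ_j has a nonzero coefficient on x₀ or on some u_j. It therefore has positive asymptotic variance under the uniform measure, and is not cohomologous to a constant.

It follows that q ↦ P(Σ_{j≤N} q_jφ_j) has positive definite Hessian everywhere. Its gradient is thus an open map into the N-dimensional rotation set, and 0 lies in its image.

Finally, multiply Φ by a small constant to obtain ‖φ_j‖ ≤ 1/j. ∎

## 6. Proof of Theorem D

We use a version of the one-dimensional domain-wall argument (see [SS]). Detecting a wall through one-sided ergodic averages follows an idea of Pavlov [Pa]. The passage to the K-property is Ledrappier's product argument [Le].

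**Lemma 4.** *If an invariant measure μ on a full shift does not have the K-property, then there is c > 0 such that, for all small t,*
$$h(\mu^t)\ge h(\mu)+c\,t\log(1/t).$$

*Proof.* Suppose first that μ is not ergodic. Then some function f of r consecutive coordinates has a Birkhoff limit that takes each sign with positive probability. For a word v, let f(v) be the sum of f over the length-r windows of v.

By the forward and backward ergodic theorems, there are n₀ ≥ r and c₀ > 0 such that each of the following events has μ-probability at least c₀:
$$\{f(x_0\cdots x_{n-1})>0\ \ \forall n\ge n_0\},\qquad\{f(x_{-n}\cdots x_{-1})<0\ \ \forall n\ge n_0\}.$$

Let Y be the sequence with law μ^t, and let ξ_i indicate a cut between i−1 and i. Put L = ⌊1/t⌋, and let E be the event
$$f(Y_0\cdots Y_{n-1})>0>f(Y_{-n}\cdots Y_{-1})\qquad\text{for all }n_0\le n\le L .$$
Two occurrences of E cannot be at a distance n ∈ [n₀, L], because f would be both positive and negative on the word between them. By stationarity, ℙ(E) ≤ n₀/L.

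On the other hand, requiring no further cut in the window gives, for t ≤ 1/2,
$$\mathbb P(E\mid\xi_0=1)\ge(1-t)^{2L}c_0^2\ge c_0^2/16 .$$
The mutual information I(1_E; ξ₀) is at least t times the relative entropy of the law of 1_E given ξ₀ = 1 with respect to its unconditional law. Hence
$$I(1_E;\xi_0)\ge t\Big(\frac{c_0^2}{16}\log\frac L{n_0}-\log2\Big).\tag{7}$$

Given ξ, the word Y₁⋯Y_n is a concatenation of independent μ-words. So its conditional entropy is at least nh(μ). Since the ξ_i are independent,
$$I(Y_1\cdots Y_n;\xi)\ge\sum_{i=1}^nI(Y_1\cdots Y_n;\xi_i)\ge(n-2L)\,I(1_E;\xi_0).$$
Add these two bounds, divide by n, and let n → ∞. This gives h(μ^t) ≥ h(μ) + I(1_E; ξ₀). With (7), this settles the non-ergodic case.

In general, μ has a nontrivial Pinsker factor. Let λ be the average of μ×μ and the relatively independent self-joining of μ over that factor. These two joinings are distinct, and both have entropy 2h(μ). So λ is a non-ergodic measure on the product full shift, with h(λ) = 2h(μ).

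Both marginals of λ^t equal μ^t, so 2h(μ^t) ≥ h(λ^t). Now apply the first case to λ. ∎

**Proof of (a).** Let α ∈ 𝒲(R) and μ ∈ F. For every N,
$$h(\mu^t)\le P(\psi_N)-\mu^t\psi_N\le H_N+R\,\|\Phi(\mu^t)-\alpha\|_{\ell^1}.$$
Let N → ∞. By Lemma 4 and the hypothesis, μ has the K-property, and so is ergodic. Since F is convex, it is a singleton. ∎

**Proof of (b).** We first exhibit some vectors in Rot(Φ). Choose an angle ω with any law ϖ, and an independent uniform angle ω′. Given these, let the x_n be independent signs with means cos(nω+ω′). This process is stationary, and
$$\mathbb E[x_0x_n]=\tfrac12\int\cos n\omega\,d\varpi\qquad(n\ge1).\tag{8}$$
Let e be a real even function with mean zero and ‖e‖_∞ ≤ 1/2. Taking ϖ with density 1+2e shows that
$$(\hat e(n_j))_j\in\operatorname{Rot}(\Phi).\tag{9}$$

Let f be the C¹ function in the hypothesis. Let μ ∈ F be invariant under x ↦ −x. Then the coordinates have mean zero, so μ^tφ_j = (1−t)^{n_j}α_j. Therefore
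$$v:=\Phi(\mu^t)-\alpha=(\hat e_t(n_j))_j,\qquad e_t=f*\mathcal P_{1-t}-f,$$
where 𝒫_r is the Poisson kernel.

This kernel is even and satisfies 𝒫_{1−t}(u) ≤ Ct/(t²+u²) on [−π,π]. Since f is C¹, we have f(ω+u) + f(ω−u) − 2f(ω) = o(|u|) uniformly in ω. Integrating against the kernel gives
$$\eta_t:=\|e_t\|_\infty+t=o(t\log(1/t)).$$

Write α = ρβ with β ∈ Rot(Φ), and put s = 2η_t/(1−ρ). By (9) and convexity,
$$\alpha-\frac vs=\rho\beta+(1-\rho)\Big(-\frac v{2\eta_t}\Big)=\Phi(\mu')$$
for some μ′ ∈ 𝓜. The measure (μ^t + sμ′)/(1+s) then lies in 𝓜(α). Since entropy is affine and nonnegative,
$$h(\mu^t)\le(1+s)H=h(\mu)+o(t\log(1/t)).$$
By Lemma 4, μ has the K-property.

Now let μ ∈ F be arbitrary. The average of μ and its image under x ↦ −x is a symmetric member of F, so it is ergodic. This forces μ itself to be symmetric. Thus every member of F has the K-property, and F is a singleton. ∎

**Asymptotically deep vectors.** Let n_j = 3^j and |v_j| ≤ 1/4. In (8), take ϖ to be the Riesz product Π_j(1 + 4v_j cos 3^jω). This shows that v ∈ Rot(Φ). By convexity, every α ∈ ρ·Rot(Φ) satisfies
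$$\alpha+(1-\rho)[-\tfrac14,\tfrac14]^{\mathbb N}\subset\operatorname{Rot}(\Phi).$$
So asymptotically deep vectors exist. Those covered by Theorem D(b) have a unique full measure, and it is ergodic.
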